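\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\cM}{{\mathcal M}_\infty}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\bl}{\bar\lambda}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Counting Laplace transforms under an arbitrary measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The covering and bracketing numbers of the class of bounded completely
monotone functions in $L^p(\nu)$ are determined up to a constant factor in
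the radius, for every $1\le p<\infty$ and every probability measure $\nu$.
The answer is given by volumes of moment spaces. For Lebesgue measure on
$[0,1]$ it yields the first two terms of both entropies. The third term of
the metric entropy is also found in $L^2$.
\end{abstract}

\section{Introduction}
A finite measure $\mu$ on $[0,\infty)$ has the Laplace transform
$$f(t)=\int_0^\infty e^{-tx}\mu(dx),\qquad t\ge0.$$
By Bernstein's theorem, these transforms are exactly the bounded continuous
functions with $(-1)^nf^{(n)}\ge0$ on $(0,\infty)$ for all $n$, that is, the
bounded completely monotone functions. We write $\cM$ for the class of
transforms of measures of total mass at most $1$. Its members with $f(0)=1$
are the survival functions of mixtures of exponential distributions. The
estimation of such mixtures \cite{Jewell} is one reason to ask how large
$\cM$ is.

Let $\nu$ be a probability measure on $[0,\infty)$, let $1\le p<\infty$, and
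let $\|\cdot\|_p$ be the norm of $L^p(\nu)$. The covering number $N(\eps)$
is the least number of balls of radius $\eps$ in $L^p(\nu)$ that cover
$\cM$. A bracket is a set $[\underline f,\overline f]=\{f:\underline f\le
f\le\overline f\}$, and its size is $\|\overline f-\underline f\|_p$. The
bracketing number $N_{[\,]}(\eps)$ is the least number of brackets of size
at most $\eps$ that cover $\cM$. Thus $N(\eps)\le N_{[\,]}(\eps)$. The
logarithms of these numbers are the metric entropy and the bracketing
entropy. Throughout, $\ell=\log(1/\eps)$.

Gao, Li and Wellner \cite{GLW} showed that $\log N_{[\,]}(\eps)\le
C_p\log(\Gamma/\gamma)\,\ell^2$ when $\nu([\gamma,\Gamma])\ge1-4^{-p}\eps^p$
and $\Gamma/\gamma$ is a power of $2$. For $p=2$ and Lebesgue measure on
$[0,1]$, they proved that both entropies have order $\ell^3$, by relating
them to the small deviations of a smooth Gaussian process. Later work has
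followed the Gaussian side of this relation. Aurzada, Gao, K\"uhn, Li and
Shao \cite{AGKLS} used an eigenvalue estimate of Laptev \cite{Laptev} to find
the leading constant for weighted Laplace operators between $L^2$ spaces.
Letwin and Sawhney \cite{LS} proved that the logarithmic small deviation
probability of the process in \cite{GLW} is
$-\frac{2}{3\pi^2}\ell^3+O(\ell^{5/2}\sqrt{\log\ell})$. I know of no earlier
matching bounds for a general $\nu$, and of no lower order terms for the
entropy of $\cM$.

To state the results, put $\rho(s,t)=|s-t|/(s+t)$, with $\rho(0,0)=0$. For
$T=(t_1,\dots,t_n)\in[0,\infty)^n$ let
$$\Delta(T)=\prod_{i<j}\rho(t_i,t_j),\qquad D_n=\|\Delta\|_{L^p(\nu^n)},
\qquad a_n=\frac{D_n}{n!},$$
with $D_0=D_1=1$, and define
$$Z(\eps)=\max_{n\ge0}a_n\eps^{-n}.$$
These quantities enter through the volume of the moment space:
\begin{equation}\label{moment}
\vol\{(f(t_1),\dots,f(t_n)):f\in\cM\}=\Delta(T)/n!.
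\end{equation}
The main result makes no assumption on $\nu$.

\begin{theorem}\label{main}
For each $1\le p<\infty$ there is a constant $C_p$ such that, for every
probability measure $\nu$ on $[0,\infty)$ and every $\eps>0$,
$$Z(700\,\eps)\le N(\eps)\le N_{[\,]}(\eps)\le Z(\eps/C_p).$$
\end{theorem}

No constant multiplies the entropies here; only the radius changes. In other
words, the smallest radius at which $e^m$ balls, or $e^m$ brackets, cover
$\cM$ is comparable to $\sup_{n\ge1}(e^{-m}a_n)^{1/n}$, uniformly in $m\ge0$
and $\nu$. The value $p=\infty$ has to be excluded, because $\cM$ is not
totally bounded in $L^\infty[0,1]$, whereas $Z(\eps)\le e^{1/\eps}$.

In the two situations treated in \cite{GLW} we obtain the following.

\begin{theorem}\label{explicit}
Let $1\le p<\infty$.

(i) If $0<\eps<1/4$, $0<\gamma<\Gamma<\infty$ and
$\nu([\gamma,\Gamma])\ge1-4^{-p}\eps^p$, then
$$\log N_{[\,]}(\eps)\le\frac{\log(\Gamma/\gamma)+3}{\pi^2}\,
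\log^2(C_p/\eps).$$
The factor $1/\pi^2$ cannot be lowered.

(ii) If $\nu$ is Lebesgue measure on $[0,1]$, then as $\eps\to0$ both
$\log N(\eps)$ and $\log N_{[\,]}(\eps)$ are equal to
$$\frac{p}{3\pi^2}\,\ell^3-\frac{3p-2}{2\pi^2}\,\ell^2\log\ell+O_p(\ell^2).$$

(iii) If in addition $p=2$, then
$$\log N(\eps)=\frac{2}{3\pi^2}\,\ell^3-\frac{2}{\pi^2}\,\ell^2\log\ell
+\frac{1+\log(2\pi^2)}{\pi^2}\,\ell^2+o(\ell^2).$$
\end{theorem}

The leading constant in (iii) is the one already found on the Gaussian side
in \cite{AGKLS,LS}. Part (iii) determines the radius up to a factor $1+o(1)$.
We do not determine the coefficient of $\ell^2$ for brackets, or for $p\ne2$.

Section 2 constructs the brackets for Theorem \ref{main}. Section 3 proves
(\ref{moment}) together with a version for averages of $f$. Section 4 derives
the lower bound from that version. Sections 5 and 6 contain the estimates
that lead to Theorem \ref{explicit}. The letters $C$ and $C_p$ denote
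constants that are absolute, or depend only on $p$, and they may change from
line to line.

\section{Upper Bound Estimate}
It is enough to find brackets that contain the functions $\nu$-almost
everywhere. Indeed, a bracket that contains a subclass $\mathcal F\subset\cM$
in this sense can be replaced by $[\inf\mathcal F,\sup\mathcal F]$. Since
$\mathcal F$ is separable under locally uniform convergence, both endpoints
are determined by a countable subclass, and the size does not increase.

As in \cite{GLW}, we approximate by polynomials on blocks in geometric
progression. Here the degrees and the interpolation points are adapted to a
given $T\in[0,\infty)^n$, so that the error is controlled by
$$B_T(t)=\prod_{i=1}^n\rho(t,t_i).$$

\begin{lemma}\label{decomp}
For $n\ge1$ and $T\in[0,\infty)^n$, there are a linear space $E$ of bounded
Borel functions and a family $\mathcal W$ of at most $e^{C_pn}$ brackets of
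size at most $10\|B_T\|_p/n$ with the following properties. Both $E$ and the
span of $\{r^2:r\in E\}$ have dimension at most $Cn$. For every $f\in\cM$
there is $r\in E$ such that $f-r$ lies in a bracket of $\mathcal W$.
\end{lemma}

\begin{proof}
Let $b=2^{1/4}$ and $J_k=[b^k,b^{k+1})$ for $k\in\mathbb Z$. When $t_i>0$,
define $l_i$ by $t_i\in J_{l_i}$. Fix an absolute constant $A\ge3b$ such that
$(b^{j-1}-1)/(b^{j-1}+1)\ge2^{-Ab^{-j}}$ for all $j\ge2$, and put
$$d_k=A\sum_{i:\,t_i>0}b^{-|k-l_i|},\qquad\text{so that}\qquad
\sum_kd_k\le Cn.$$
Say that $t_i>0$ is near $J_k$ if $|k-l_i|\le1$, and let $n_k$ count such
points. Each of them contributes at least $3$ to $d_k$. The choice of $A$
therefore gives
\begin{equation}\label{Blow}
B_T(t)\ge2^{3n_k-d_k}\prod_{t_i\text{ near }J_k}\rho(t,t_i),\qquad t\in J_k.
\end{equation}
Call $J_k$ heavy if $d_k\ge1$, and light otherwise. On a light block
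$n_k=0$ and $B_T\ge1/2$.

For a heavy block $J_k$, let $z_1,\dots,z_m$ consist of the near points and
$\lceil d_k\rceil$ copies of $b^k$. Then $m\le3d_k$, and every $z_j$ is at
least $a=b^{k-1}$. Let $P_k$ be the Hermite interpolant of $f$ at these
points, of degree less than $m$. On $J_k$ we have $f-P_k=\omega h$, where
$$\omega(t)=\prod_{j=1}^m\frac{2(z_j-t)}{a},\qquad
h(t)=(-a/2)^mf[z_1,\dots,z_m,t].$$
A near point contributes at most $4b^3\rho(t,t_i)\le8\rho(t,t_i)$ to
$|\omega(t)|$, and a copy of $b^k$ contributes at most $2b(b-1)<1/2$. Hence
$|\omega|\le B_T$ on $J_k$, by (\ref{Blow}).

By the Hermite--Genocchi formula, the divided difference is an average of
$f^{(m)}/m!$ over convex combinations of its arguments. So $h$ is nonnegative
and nonincreasing on $J_k$, and
$$h\le\frac{(a/2)^m|f^{(m)}(a)|}{m!}\le f(a/2)-f(a)=f(b^{k-5})-f(b^{k-1}).$$
The second inequality holds because the Taylor series of $f(a/2)$ about $a$
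has nonnegative terms. The sum of these bounds over $k$ is at most $4$.

Set $\omega=h=0$ outside the heavy blocks. Then $h=h_1-h_2$, where $h_1,h_2$
are nondecreasing with values in $[0,4]$. Let $E$ consist of the functions
that are polynomials of degree less than the corresponding $m$ on each heavy
block, vanish on the light blocks, and are arbitrary at $0$. The dimension
bounds are clear. Take $r=P_k$ on each heavy block and $r(0)=f(0)$. If
$\omega'$ is the indicator of the union of the light blocks, then
$$f-r=\omega h_1-\omega h_2+\omega'f,\qquad|\omega|\le B_T,\quad
0\le\omega'\le2B_T,$$
and $\omega,\omega'$ do not depend on $f$.

For any probability measure $Q$, the monotone functions from $\R$ to $[0,1]$
are covered by $e^{C_pn}$ brackets of size $1/n$ in $L^p(Q)$
\cite[Theorem 2.7.5]{VW}. Apply this to $h_1/4$, $h_2/4$ and $f$, with $Q$
proportional to $B_T^p\,d\nu$. Multiplying by the fixed functions
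$\omega,\omega'$ and adding gives $\mathcal W$. If $\|B_T\|_p=0$, the single
bracket $[-6B_T,6B_T]$ suffices.
\end{proof}

From now on $E$ is regarded as a subspace of $L^p(\nu)$, with unit ball
$\BB_E$. The next lemma uses a random covering argument in the manner of
Rogers. It is related to the ratio covers of convex sets in \cite{CLMQZ}.

\begin{lemma}\label{ball}
Suppose that $E$ and the span $E_2$ of $\{r^2:r\in E\}$ have dimension at
most $m$. Then $\BB_E$ is covered by $C^m$ brackets of size at most $6$.
\end{lemma}

\begin{proof}
Take an Auerbach basis $(e_j)$ of $E$, so that $\|e_j\|_p=1$ and the points
of $\BB_E$ have coordinates in $[-1,1]$. Cut this cube into cubes of side
$1/m$. We obtain a set $\mathcal N\subset\BB_E$ of at most $(2m)^m$ points
such that each $r\in\BB_E$ satisfies $|r-r'|\le U_0:=m^{-1}\sum|e_j|$ for
some $r'\in\mathcal N$. Note that $\|U_0\|_p\le1$.

The set $Q=\{q\in E_2:q\ge0,\ \|\sqrt q\|_p\le1\}$ is compact and has interior
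points in $E_2$. Also $Q+Q\subset4Q$, since $\sqrt{q+q'}\le\sqrt q+\sqrt{q'}$.
If $q$ is uniformly distributed on $4Q$ and $r'\in\mathcal N$, then
$$\mathbb P(q\ge r'^2)\ge\mathbb P(q\in r'^2+Q)\ge4^{-m}.$$
Draw $\lceil4^m(1+m\log2m)\rceil$ independent copies of $q$. By the union
bound, with positive probability every $r'^2$ is dominated by one of them.
The brackets $[-\sqrt q-U_0,\sqrt q+U_0]$ then cover $\BB_E$.
\end{proof}

Now let $e_1,\dots,e_d$ be a basis of $E$. Measure volume on $E$ in the
corresponding coordinates, and put
$$\delta_E=\|\det(e_j(s_i))\|_{L^p(\nu^d)}.$$
The product $\delta_E\vol(G)$, for $G\subset E$, does not depend on the basis.

\begin{lemma}\label{volumes}
(i) $\delta_E\vol(\BB_E)\ge\frac12(e\sqrt p)^{-d}$.

(ii) Let $G\subset E$ be measurable. Suppose that there are $M$ brackets of
size at most $\delta$ such that each $r\in G$ is the sum of a member of $\cM$
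and a member of one of the brackets. Then
$$\delta_E\vol(G)\le M\sum_{k=0}^d\binom dka_k\delta^{d-k}.$$
\end{lemma}

\begin{proof}
(i) By Lewis's theorem \cite{Lewis,SZ}, the basis can be chosen so that
$F=(\sum e_j^2)^{1/2}$ satisfies $\int_{F>0}F^{p-2}e_ie_j\,d\nu=\delta_{ij}/d$.
Then $d\tilde\nu=F^pd\nu$ is a probability measure. The function
$\Theta=\det(e_j(s_i)/F(s_i))$ has $|\Theta|\le1$ by Hadamard's inequality, so
$$\delta_E=\|\Theta\|_{L^p(\tilde\nu^d)}\ge\int\Theta^2\,d\tilde\nu^d
=d!\,d^{-d}\ge e^{-d}.$$
For $x$ uniform on $[-1,1]^d$, Khintchine's inequality gives
$\E\|\sum x_je_j\|_p^p\le p^{p/2}$. At least half of the cube therefore lies
in $2\sqrt p\,\BB_E$, and $\vol(\BB_E)\ge\frac12p^{-d/2}$.

(ii) Evaluation at $S=(s_1,\dots,s_d)$ multiplies volumes by
$|\det(e_j(s_i))|$. For almost every $S$, it maps $G$ into a union of $M$
sets, each the sum of the closed moment space at $S$ and a box. To see this,
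check it on a countable dense subset of $G$ and take closures.

The sum of a compact convex set $V$ and a box with sides $w_1,\dots,w_d$ has
volume $\sum_I\vol(P_IV)\prod_{i\notin I}w_i$, where $P_I$ runs over the
coordinate projections. By (\ref{moment}), a bracket of width
$w=\overline f-\underline f$ thus contributes at most
$$\sum_{I\subset\{1,\dots,d\}}\frac{\Delta((s_i)_{i\in I})}{|I|!}
\prod_{i\notin I}w(s_i).$$
Take norms in $L^p(\nu^d)$ and use the triangle inequality.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
For $\eps\ge1$ one bracket covers $\cM$. Let $\eps<1$, and choose $n$ with
$Z(\eps)=a_n\eps^{-n}$. Then $n\ge1$ and $a_{n+1}\le\eps a_n$. Since
$$D_{n+1}^p=\int\Delta(T)^p\,\|B_T\|_p^p\,\nu^n(dT),$$
some $T$ has $\|B_T\|_p\le D_{n+1}/D_n\le(n+1)\eps$. Apply Lemma \ref{decomp}
to this $T$. The brackets of $\mathcal W$ have size at most $20\eps$, and
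$d=\dim E\le Cn$.

Let $G_0$ be the set of the approximants $r$ as $f$ ranges over $\cM$, and let
$G$ be its open $\eps$-neighbourhood in $E$. By Lemma \ref{ball}, the set $G$
satisfies the hypothesis of Lemma \ref{volumes}(ii) with $M=e^{C_pn}$ and
$\delta=26\eps$. As $a_k\le Z(\eps)\eps^k$ for all $k$, Lemma \ref{volumes}
gives
$$\frac{\vol(G)}{\vol(\eps\BB_E)}\le2(27e\sqrt p)^dM\,Z(\eps)
\le e^{C_pn}Z(\eps).$$
This bounds the cardinality of a maximal $2\eps$-separated subset of $G_0$.
(If $d=0$, that subset is a single point.)

Every $f\in\cM$ is the sum of a point of this subset, an element of
$2\eps\BB_E$, and a member of a bracket of $\mathcal W$. A second use of
Lemma \ref{ball} yields
$$N_{[\,]}(32\eps)\le e^{C_pn}a_n\eps^{-n}\le Z(e^{-C_p}\eps).\qedhere$$
\end{proof}

\section{Volume of Convex Hulls}
The class $\cM$ is generated by $0$ and the curve $x\mapsto e^{-tx}$, so its
finite dimensional images are, up to closure, convex hulls of curves. Volume
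formulas for the hulls of convex curves are classical \cite{KSh,KSt}; see
\cite{ALM} for a general version. The evaluation as a product can also be
obtained from de Bruijn's formula \cite{dB} and Schur's Pfaffian. We include a
proof that allows singular $\nu$ and an atom at $0$. Write
$\Sigma_n=\{T:0\le t_1<\dots<t_n\}$.

\begin{proposition}\label{hull}
Let $\phi_1,\dots,\phi_n\in L^1(\nu)$ satisfy $\det(\phi_i(t_j))\ge0$ almost
everywhere on $\Sigma_n$, and put $\Phi f=(\int f\phi_i\,d\nu)_{i\le n}$. Then
$$\vol\Phi(\cM)=\frac1{n!}\int_{\Sigma_n}\det(\phi_i(t_j))\,\Delta(T)\,
\nu^n(dT).$$
\end{proposition}

Formula (\ref{moment}) is the case where $\nu$ is uniform on $n$ distinct
points and $\phi_i=n1_{\{t_i\}}$. If two points coincide, both sides of
(\ref{moment}) vanish.

\begin{proof}
We begin with polytopes. Let $w_1,\dots,w_m\in\R^n$, $m\ge n$, have
$\det(w_{j_1},\dots,w_{j_n})\ge0$ whenever $j_1<\dots<j_n$. Put $v_0=0$ and
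$v_j=w_1+\dots+w_j$. We claim that
\begin{equation}\label{cyclic}
n!\,\vol\operatorname{conv}\{v_0,\dots,v_m\}
=\sum_{j_1<\dots<j_n}\det(w_{j_1},\dots,w_{j_n}).
\end{equation}
Suppose first that all these determinants are positive. Then the polytope is
cyclic. By Gale's evenness condition \cite{Gale}, the facets not containing
$v_0$ are indexed by $\lfloor n/2\rfloor$ disjoint pairs $\{i_l,i_l+1\}$ with
$i_l\ge1$, together with the further index $m$ when $n$ is odd. The cone from
$v_0$ over such a facet has volume
$$\tfrac1{n!}\det(v_{i_1}-v_0,\ w_{i_1+1},\ v_{i_2}-v_{i_1+1},\
w_{i_2+1},\dots).$$
Expanding the determinant gives exactly the terms of (\ref{cyclic}) with
$j_{2l}=i_l+1$ for all $l$. Summing over the facets proves the claim in this
case.

If all the determinants vanish, the claim is trivial. In the remaining case
replace $w_j$ by $\sum_lq^{(j-l)^2}w_l$ with $0<q<1$. The kernel
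$q^{(j-l)^2}$ is strictly totally positive, so the Cauchy--Binet formula makes
all the determinants positive. Then let $q\downarrow0$.

Next take a grid $\infty=x_0>x_1>\dots>x_m=0$. Let $W_1(t)=e^{-tx_1}$ and
$W_j(t)=e^{-tx_j}-e^{-tx_{j-1}}$ for $j\ge2$. For $T\in\Sigma_n$ and
$j_1<\dots<j_n$ we have $\det(W_{j_l}(t_i))\ge0$. When $t_1>0$ this follows
from $W_j(t)=\int_{x_j}^{x_{j-1}}te^{-tx}dx$ and the total positivity of
$e^{ty}$, and when $t_1=0$ it follows by continuity. By Andr\'eief's identity,
the vectors $w_j=\Phi W_j$ satisfy the hypothesis of (\ref{cyclic}), and the
right side of (\ref{cyclic}) equals
$$\int_{\Sigma_n}\det(\phi_i(t_j))\,S_m(T)\,\nu^n(dT),\qquad
S_m(T)=\sum_{j_1<\dots<j_n}\det(W_{j_l}(t_i)).$$

Let $X_i$ be independent exponential variables with rates $t_i$, where
$X_i=\infty$ if $t_i=0$. Then $W_j(t_i)$ is the probability that $X_i$ falls
in the $j$th cell of the grid, the first cell being $[x_1,\infty]$. If $J_i$
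denotes the cell of $X_i$, then $S_m(T)=\E\prod_{i<l}\sgn(J_l-J_i)$. Let the
grids increase to a dense set. The polytopes increase to a dense convex subset
of $\Phi(\cM)$, and $S_m(T)$ converges boundedly to
$$S(T)=\E\prod_{i<l}\sgn(X_i-X_l).$$

It remains to show that $S=\Delta$ on $\Sigma_n$, which is clear for $n=1$.
Conditioning on which $X_i$ is smallest, and using lack of memory and
induction, we get
$$S(T)=\sum_i\frac{(-1)^{n-i}t_i}{t_1+\dots+t_n}\,\Delta((t_l)_{l\ne i})
=\frac{\Delta(T)}{t_1+\dots+t_n}\sum_it_i\prod_{l\ne i}
\frac{t_i+t_l}{t_i-t_l}.$$
The last sum is half the sum of the residues of $\prod_l(z+t_l)/(z-t_l)$.
Expansion at infinity shows that it equals $t_1+\dots+t_n$.
\end{proof}

\section{Lower Bound Estimate}
We shall apply Proposition \ref{hull} to functions $\phi_i$ supported on
consecutive intervals. For this, a part $C^{-n}$ of the norm of $\Delta$ must
be captured by a product of functions of one variable. Two lemmas achieve this.

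Let $g(u)=\log\coth(|u|/2)$, so that $\rho(e^{-u},e^{-v})=e^{-g(u-v)}$. On
$(0,\infty)$ the function $g$ is decreasing and convex, with
$g'(r)=-1/\sinh r$, and $g(u)=\int_0^\infty(r-|u|)_+g''(r)\,dr$. For
$t_i=e^{-u_i}$, let $m(x,r)$ be the number of $i$ with $u_i\in[x-r,x]$. Then
\begin{equation}\label{energy}
-\log\Delta(T)=\int_0^\infty\!\!\int_\R\binom{m(x,r)}2\,dx\;g''(r)\,dr.
\end{equation}
In both lemmas we may assume that all points are positive: replace every zero
by the same $\eta>0$ and let $\eta\downarrow0$.

\begin{lemma}\label{sort}
Let $y_1\le\dots\le y_{2n}$ be the entries of $T,T'\in[0,\infty)^n$ taken
together. Then
$$\Delta(T)\Delta(T')\le\Delta(y_1,y_3,\dots,y_{2n-1})\,
\Delta(y_2,y_4,\dots,y_{2n}).$$
\end{lemma}

\begin{proof}
For fixed $m+m'$, the sum $\binom m2+\binom{m'}2$ is least when $|m-m'|\le1$.
The alternating split has this property on every interval. Now use
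(\ref{energy}).
\end{proof}

For $c\in\Sigma_n$, put $c_0=0$ and $Q_c=\prod_{i=1}^n[c_{i-1},c_i]$. For a
permutation $\sigma$, define
$$\Pi_\sigma(T)=\frac1{\Delta(c)}\prod_{i=1}^n\prod_{j\ne\sigma(i)}
\rho(t_i,c_j).$$
This is a product of functions of the separate variables $t_i$.

\begin{lemma}\label{match}
There is a set $\mathcal S$ of at most $4^n$ permutations such that
$$\max_{\sigma\in\mathcal S}\Pi_\sigma(T)\le\Delta(T)\le
4^n\max_{\sigma\in\mathcal S}\Pi_\sigma(T),\qquad T\in Q_c.$$
\end{lemma}

\begin{proof}
By continuity we may assume that the sequence
$(y_1,\dots,y_{2n})=(t_1,c_1,\dots,t_n,c_n)$ is positive and strictly
increasing. Put
$$F(y)=\prod_{i<j}\rho(y_i,y_j)^{(-1)^{j-i}}
=\frac{\Delta(T)\Delta(c)}{\prod_{i,j}\rho(t_i,c_j)}.$$
Let $y'$ be obtained by deleting an adjacent pair $y_k,y_{k+1}$. Then
$$F(y)\,\rho(y_k,y_{k+1})=F(y')\,\Theta_-\Theta_+,\qquad
\Theta_+=\prod_{j\ge k+2}\left(\frac{\rho(y_k,y_j)}{\rho(y_{k+1},y_j)}
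\right)^{(-1)^{j-k}},$$
where $\Theta_-$ is the mirror image product over $j<k$.

The ratios in $\Theta_+$ exceed $1$, and they decrease with $j$ because $g$ is
convex. So $\Theta_+$ lies between $1$ and its first factor (or equals $1$ if
it is empty). Suppose that the deleted pair minimizes $\rho$ among adjacent
pairs. Then that first factor is at most $2$, by the triangle inequality for
$\rho$. The same statements hold for $\Theta_-$. Thus
$\Theta_-\Theta_+\ge1$ always, and $\Theta_-\Theta_+\le4$ for a closest pair.

Successive deletions of adjacent pairs produce a noncrossing matching, which
pairs each $t_i$ with some $c_{\sigma(i)}$. Let $\mathcal S$ be the set of
permutations that arise. Its cardinality is a Catalan number, at most $4^n$.
The quantity
$$F(y)\prod_i\rho(t_i,c_{\sigma(i)})=\Delta(T)/\Pi_\sigma(T)$$
is at least $1$ for every $\sigma\in\mathcal S$. It is at most $4^n$ if a
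closest pair is deleted at each step.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Fix $n\ge1$ with $D_n>0$, and put $I=\int_{\Sigma_n}\Delta^pd\nu^n=D_n^p/n!$.
Lemma \ref{sort} gives
$$(n!\,I)^2\le(2n)!\int_{\Sigma_n}\Delta(c)^p\int_{Q_c}\Delta(T)^p\,
\nu^n(dT)\,\nu^n(dc).$$
Hence $\int_{Q_c}\Delta^pd\nu^n\ge4^{-n}I$ for some $c\in\Sigma_n$. By Lemma
\ref{match}, there is then $\sigma\in\mathcal S$ with
$$\|\Pi_\sigma1_{Q_c}\|_{L^p(\nu^n)}\ge64^{-n}I^{1/p}.$$
Write $\Pi_\sigma1_{Q_c}=\prod_i\psi_i(t_i)$ with $\psi_i\ge0$. Choose
$\phi_i\ge0$, supported on $[c_{i-1},c_i]$ and of norm $1$ in the dual of
$L^p(\nu)$, so that $\int\phi_i\psi_i\,d\nu=\|\psi_i\|_p$.

The supports are ordered, so $\det(\phi_i(t_j))=\prod_i\phi_i(t_i)$ on
$\Sigma_n$. Also $\Delta=0$ on $Q_c\setminus\Sigma_n$, and
$\Delta\ge\Pi_\sigma$ on $Q_c$. Proposition \ref{hull} therefore gives
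$$\vol\Phi(\cM)\ge\frac1{n!}\prod_i\|\psi_i\|_p\ge64^{-n}a_n\,(n!)^{-1/p}.$$

No point lies in more than two of the intervals, so
$\sum_i|(\Phi f)_i|^p\le2\|f\|_p^p$. The image under $\Phi$ of a ball of
radius $\eps$ thus has volume at most
$$(2\eps)^n\frac{(2\Gamma(1+1/p))^n}{\Gamma(1+n/p)}
\le(4\eps)^n\Big(\frac{ep}n\Big)^{n/p}\le(4e\eps)^n(n!)^{-1/p}.$$
It follows that $N(\eps)\ge a_n(256e\,\eps)^{-n}$ for every $n$. Since
$256e<700$, the proof is complete.
\end{proof}

\section{Explicit Estimates}
We now evaluate $Z$ by means of (\ref{energy}). The expansion
$g(r)=2\sum_{k\text{ odd}}e^{-kr}/k$ shows that $\int_\R g=\pi^2/2$. It also
shows that
$$\tau(dr)=\frac2{\pi^2}r^2g''(r)\,dr$$
is a probability measure on $(0,\infty)$ with mean $21\zeta(3)/\pi^2<3$. The
density of $\tau$ is bounded. For $0<r_0\le1$ we have
\begin{equation}\label{tails}
\int_{r_0}^\infty rg''(r)\,dr=\log\frac1{r_0}+O(1),\qquad
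\int_{r_0}^\infty g''(r)\,dr\le\frac1{r_0}.
\end{equation}
The function $\psi_r(x)=m(x,r)/r$ has integral $n$. Discarding the range
$r<r_0$ in (\ref{energy}), we obtain
\begin{equation}\label{energylow}
-\log\Delta(T)\ge\frac{\pi^2}4\int_{r_0}^\infty\!\int_\R\psi_r^2\,dx\,
\tau(dr)-\frac n2\log\frac1{r_0}-Cn.
\end{equation}

\begin{proof}[Proof of Theorem \ref{explicit}(i)]
Take brackets of size $\eps/2$ for the normalized restriction of $\nu$ to
$[\gamma,\Gamma]$, and extend them by the endpoints $0$ and $1$ outside this
interval. The extensions have size at most $\eps$ for $\nu$. So we may assume
that $\nu$ is carried by $[\gamma,\Gamma]$.

Put $\Lambda=\log(\Gamma/\gamma)$. Then $\int\psi_r^2\ge n^2/(\Lambda+r)$, and
the Cauchy--Schwarz inequality gives
$$\int_{1/n}^\infty\frac{\tau(dr)}{\Lambda+r}\ge
\frac{\tau([1/n,\infty))^2}{\Lambda+3}\ge\frac{1-C/n}{\Lambda+3}.$$
With $r_0=1/n$, inequality (\ref{energylow}) yields
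$\log a_n\le-\pi^2n^2/(4(\Lambda+3))+Cn$. Maximizing over $n$, we get
$\log Z(\eps)\le\pi^{-2}(\Lambda+3)(\ell+C)^2$. The bound now follows from
Theorem \ref{main}.

For optimality, let $\log t$ be uniform on $[\log\gamma,\log\Gamma]$ under
$\nu$. Jensen's inequality gives
$\log D_n\ge\int\log\Delta\,d\nu^n\ge-\pi^2n^2/(4\Lambda)$. Taking
$n=\lfloor2\Lambda\ell/\pi^2\rfloor$ in Theorem \ref{main}, we find
$\log N(\eps)\ge(\Lambda/\pi^2-o(1))\ell^2$ as $\eps\to0$. Here $\Lambda$ can
be arbitrarily large.
\end{proof}

\begin{lemma}\label{Dn}
For Lebesgue measure on $[0,1]$,
$$\log D_n=-\frac{2\pi}{3\sqrt p}\,n^{3/2}
+\Big(\frac14+\frac1{2p}\Big)n\log n+O_p(n).$$
\end{lemma}

\begin{proof}
Let $H_\kappa(u)=-\log\Delta(e^{-u_1},\dots,e^{-u_n})+\kappa\sum u_i$ for
$0<\kappa\le1$. Then
$$D_n^p=\int_{[0,\infty)^n}e^{-pH_{1/p}(u)}\,du.$$
Every $\psi\ge0$ on $[0,\infty)$ with integral $n$ satisfies
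\begin{equation}\label{var}
\frac{\pi^2}4\int\psi^2\,dx+\kappa\int x\psi\,dx\ge
\frac{2\pi}3\sqrt\kappa\,n^{3/2}.
\end{equation}
Equality holds for $\psi_*(x)=2\kappa\pi^{-2}(R-x)_+$, where
$R=\pi\sqrt{n/\kappa}$. Indeed, $\psi_*$ has integral $n$ and minimizes
$\frac{\pi^2}4\psi^2+\kappa(x-R)\psi$ pointwise. Below we take $n\ge4$ and
$r_0=n^{-1/2}$.

If all $u_i\ge0$, then $\psi_r$ is supported on $[0,\infty)$ and
$\int x\psi_r=\sum u_i+nr/2$. Since $\tau([r_0,\infty))\ge1-Cr_0$,
inequalities (\ref{energylow}) and (\ref{var}) give
$$H_\kappa(u)\ge\frac{2\pi}3\sqrt\kappa\,n^{3/2}-\frac n4\log n-Cn.$$
Use this with $\kappa=(1-n^{-1/2})/p$. The remaining factor
$\exp(-n^{-1/2}\sum u_i)$ has integral $n^{n/2}$, and the upper bound for
$D_n$ follows.

For the lower bound take $\kappa=1/p$, and cut $[0,R]$ into $n$ intervals of
$\psi_*$-mass $1$. Let the $u_i$ be independent, with densities the
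restrictions of $\psi_*$ to these intervals. Put
$\bar m=\bar m(x,r)=\E\,m(x,r)$. Then
$$2\,\E\binom{m(x,r)}2=\bar m^2-\sum_i\mathbb P(u_i\in[x-r,x])^2.$$
This vanishes unless $0\le x\le R+r$, and it is at most $\bar m^2$. It is
also at most $\bar m^2-\bar m+\frac12$, because at most two of the
probabilities differ from $0$ and $1$.

Use the first bound in (\ref{energy}) for $r<r_0$, and the second for
$r\ge r_0$. We have $\int\bar m\,dx=rn$ and
$\int\bar m^2dx\le r^2\int\psi_*^2$. With (\ref{tails}), this gives
$$\E H_{1/p}(u)\le\frac{2\pi}{3\sqrt p}\,n^{3/2}-\frac n4\log n+C_pn.$$
The density of $u$ is at most $(C\sqrt n)^n$, and the $n!$ permutations of its
support have disjoint interiors. By Jensen's inequality,
$$D_n^p\ge n!\,(C\sqrt n)^{-n}\exp(-p\,\E H_{1/p}(u)),$$
which is the required lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}(ii)]
By Lemma \ref{Dn},
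$$\log(a_n\eps^{-n})=n\Big(\ell-\Big(\frac34-\frac1{2p}\Big)\log n
+O_p(1)\Big)-\frac{2\pi}{3\sqrt p}\,n^{3/2}.$$
The maximum is attained at some $n\sim p\ell^2/\pi^2$, where
$\log n=2\log\ell+O_p(1)$. For $y>0$,
\begin{equation}\label{max}
\max_{x\ge0}\Big(xy-\frac{2\pi}{3\sqrt p}\,x^{3/2}\Big)=\frac{p\,y^3}{3\pi^2}.
\end{equation}
Consequently
$\log Z(\eps)=\frac p{3\pi^2}\big(\ell-(\frac32-\frac1p)\log\ell+O_p(1)\big)^3$.
This expression is unchanged when $\eps$ is multiplied by a constant, so
Theorem \ref{main} finishes the proof.
\end{proof}

\section{The Third Term in $L^2$}
In this section $p=2$ and $\nu$ is Lebesgue measure on $[0,1]$. Define
$\cL:L^2(0,\infty)\to L^2[0,1]$ by
$$\cL\psi(t)=\sqrt{2t}\int_0^\infty e^{-tx}\psi(x)\,dx.$$
The operator $K=\cL\cL^*$ has kernel $k(s,t)=2\sqrt{st}/(s+t)$. Let
$\lambda_1\ge\lambda_2\ge\dots>0$ be its eigenvalues, with orthonormal
eigenfunctions $\varphi_j$. Cauchy's determinant gives
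$\det(k(t_i,t_j))=\Delta(T)^2$, and hence
\begin{equation}\label{sym}
a_n^2=\frac1{n!}\sum_{j_1<\dots<j_n}\lambda_{j_1}\cdots\lambda_{j_n}.
\end{equation}
Laptev's theorem \cite{Laptev} gives $\log\lambda_j\sim-\pi\sqrt{2j}$. We need
the prefactor as well, at least on average. Put
$$\bl_j=8\pi e^{-\pi\sqrt{2j}}.$$
The first lemma uses the Blaschke product method of Fisher and Micchelli
\cite{FM}, with zeros of the kind introduced by Newman \cite{Newman}.

\begin{lemma}\label{eigup}
$\limsup_{j\to\infty}\lambda_j/\bl_j\le1$.
\end{lemma}

\begin{proof}
Let $T\in(0,1]^m$. The $\psi$ whose Laplace transforms vanish on $T$, with
multiplicity, form a subspace of codimension $m$. Dividing these transforms by
$\prod(z-t_i)/(z+t_i)$ preserves the Hardy space norm on the right half-plane.
The min-max principle and Schur's test therefore give
\begin{equation}\label{schur}
\lambda_{m+1}\le\|B_TKB_T\|\le\sup_s\int_0^1k(s,t)B_T(t)^2\,dt.
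\end{equation}
We use the variable $w\ge0$ defined by $t=\sech w$. Then $t\le2e^{-w}$ and
$$\rho(\sech w,\sech x)=e^{-g(w-x)-g(w+x)}.$$

For a large integer $n$, put $R=\pi\sqrt{2n}$, $M=\sqrt R$ and $I=[M,R-M]$.
Let $v(x)=(R-|x|)_+/\pi^2$ and $\sigma(x)=\int_0^xv$, so that $\sigma(R)=n$.
Let $X$ be the symmetric set of $2n$ points where
$\sigma\in\mathbb Z+\frac12$, and let $T_0=\{\sech x:x\in X,\ x>0\}$. Then
$$-\log B_{T_0}(\sech w)=\sum_{x\in X}g(w-x).$$
Since $g$ is even and decays exponentially, $2(g*v)(w)=(R-w)_++O(1)$ for all
$w\ge0$. On $I$ the error is $o(1)$.

Let $g_r=\min(g,g(r))$ and $\beta(y)=y-\lfloor y+\frac12\rfloor$. Integration
by parts gives
\begin{equation}\label{parts}
\sum_{x\in X}g_r(w-x)-(g_r*v)(w)=\int\beta(\sigma(x))\,g_r'(x-w)\,dx.
\end{equation}
The right side is at most $g(r)$ in absolute value, and $\int(g-g_r)\le2r$.
Taking $r=1/R$, we get the crude bound
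\begin{equation}\label{crude}
tB_{T_0}(t)^2\le CR^2e^{-\max(R,w)},\qquad w\ge0.
\end{equation}

For $w\in I$, fix a large integer $Y$ and take $r=Y/v(w)$. This tends to $0$
uniformly on $I$. In (\ref{parts}), the range $|x-w|>M/2$ contributes $o(1)$.
On $|x-w|\le M/2$, the function $v$ is monotone and at least $v(w)/2$. By the
second mean value theorem, the integrals of $\beta(\sigma(x))$ over
subintervals of this range are $O(1/v(w))$. Now $g_r'$ vanishes on $(-r,r)$
and equals $-1/\sinh x$ elsewhere. A second application of the same theorem
shows that (\ref{parts}) is $O(1/Y)+o(1)$.

Next, $g-g_r$ is supported on $[-r,r]$, where it equals
$\log(r/|x|)+O(r^2)$. Also $\sigma(x)-\sigma(w)=(1+o(1))v(w)(x-w)$ for
$|x-w|\le1$. It follows that $((g-g_r)*v)(w)=2Y+o(1)$, and that
$$\exp\Big(-\sum_{x\in X}(g-g_r)(w-x)\Big)=(1+o(1))
\prod_{j\in\mathbb Z+1/2}\min\Big(1,\frac{|j-\sigma(w)|}Y\Big).$$
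By periodicity, the product formula for the cosine and Stirling's formula, the
last product is $2|\cos\pi\sigma(w)|\,e^{-2Y}(1+O(1/Y))$. Combine these
estimates, and let first $n$ and then $Y$ tend to infinity. We obtain,
uniformly for $w\in I$,
\begin{equation}\label{fine}
tB_{T_0}(t)^2\le(8+o(1))\,e^{-R}\cos^2\pi\sigma(w).
\end{equation}

Form $T$ by adding to $T_0$ the points $\sech j$, for all integers $j$ in
$[0,M+1]\cup[R-M-1,R+M+1]$, each repeated $\lceil\log^2R\rceil$ times. Then $T$
has $m=n+o(\sqrt n)$ points. If $w\notin I$ and $w\le R+M$, the new points
contribute a factor at most $(\tanh\frac14)^{\log^2R}$ to $B_T$. So
(\ref{crude}) gives $tB_T(t)^2=o(e^{-R})$ uniformly for $w\notin I$.

Finally, $\int_0^\infty k(s,t)\,dt/t=2\pi$, and uniformly in $s$,
$$\int_Ik(s,\sech w)\tanh w\,\cos(2\pi\sigma(w))\,dw=O(1/M).$$
The latter holds because $k(s,\sech w)\tanh w$ is bounded by $1$ and has
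variation at most $3$, while $\sigma'$ is monotone and at least $M/\pi^2$ on
$I$. So $\cos^2$ may be replaced by $\frac12$ when (\ref{fine}) is inserted in
(\ref{schur}). This gives $\lambda_{m+1}\le(8\pi+o(1))e^{-\pi\sqrt{2n}}$. As
$m=n+o(\sqrt n)$ and the eigenvalues decrease, the lemma follows.
\end{proof}

\begin{lemma}\label{eigav}
$\sum_{j\le n}|\log(\lambda_j/\bl_j)|=o(n)$.
\end{lemma}

\begin{proof}
Let $W(w)=|\tanh w|/(1+\cosh w)$. Let $A$ be the operator on $L^2(\R)$ with
kernel $\sqrt{W(w)W(x)}\,\sech\frac{w-x}2$. Its even and odd parts, viewed on
$(0,\infty)$, have kernels
$$\sqrt{W(w)W(x)}\Big(\sech\frac{w-x}2\pm\sech\frac{w+x}2\Big).$$
The substitution $t=\sech w$ identifies the even part with $K$. The odd kernel
is the even kernel multiplied by $\tanh\frac w2\tanh\frac x2$, so its
eigenvalues are no larger. Hence $\sum\lambda_j^s\ge\frac12\tr A^s$ for $s>0$.

The Araki--Lieb--Thirring inequality \cite{Araki} states that
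$\tr(U^{1/2}VU^{1/2})^s\ge\tr(U^{s/2}V^sU^{s/2})$ for positive operators $U,V$
and $0<s\le1$. Convolution with $\sech(x/2)$ has Fourier multiplier
$S(\xi)=2\pi\sech(\pi\xi)$. Therefore
$$\sum_j\lambda_j^s\ge\frac1{4\pi}\int_\R W^s\,dw\int_\R S^s\,d\xi.$$
Now $W=2e^{-|w|-\theta_1(w)}$ and $S=4\pi e^{-\pi|\xi|-\theta_2(\xi)}$, where
$\theta_1,\theta_2$ are nonnegative and integrable. For small $s$ this gives
$$\sum_j\lambda_j^s\ge\frac{(8\pi)^s}{4\pi}\Big(\frac2s-Cs\Big)
\Big(\frac2{\pi s}-Cs\Big)\ge\frac{(8\pi)^s}{\pi^2s^2}-C\ge\sum_j\bl_j^s-C.$$

Write $\lambda_j=\bl_je^{-\delta_j}$ and take $s=n^{-1/2}$. We have shown that
$\sum_j\bl_j^s(1-e^{-s\delta_j})\le C$. By Lemma \ref{eigup}, the negative
parts $\delta_j^-$ tend to $0$, so the negative terms of this series add up to
$o(1/s)$. Since $\bl_j^s\ge e^{-2\pi}$ for $j\le2n$, it follows that
$$\sum_{j\le2n}\min(\sqrt n,\delta_j^+)=o(n).$$
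In particular, $\delta_j\le1$ for some $j\in(n,2n]$ when $n$ is large. By
monotonicity of the eigenvalues, $\delta_i\le C\sqrt n$ for all $i\le n$.
Hence $\sum_{j\le n}\delta_j^+=o(n)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}(iii)]
Let $\omega_n$ be the volume of the Euclidean unit ball in $\R^n$, and put
$$b_n=\prod_{j\le n}(\bl_j/j)^{1/2},\qquad
h_n=\log\frac{b_n}{\sqrt{n!}\,\omega_n\eps^n}.$$
By Stirling's formula,
$$h_n=n\Big(\ell+\frac12\log\frac{4e}n\Big)-\frac{\pi\sqrt2}3\,n^{3/2}
+O(\sqrt n).$$
The maximum is attained at some $n\sim2\ell^2/\pi^2$, so (\ref{max}) gives
$$\max_nh_n=\frac2{3\pi^2}\Big(\ell-\log\ell+\frac12\log(2\pi^2e)+o(1)\Big)^3.$$
This is the expression in the theorem. We must show that
$\log N(\eps)=\max_nh_n+o(\ell^2)$.

\emph{Lower bound.} We use the classical oscillation argument of Kellogg and
Gantmacher--Krein. The $n$th exterior power of $K$ acts on $L^2(\Sigma_n)$
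with kernel $\det(k(s_i,t_j))$, which is positive by Cauchy's formula. The
function $\det(\varphi_i(t_j))$ is an eigenfunction of norm $1$ for the top
eigenvalue, so it has constant sign. We may take it to be nonnegative.

The kernel $k-\sum_{j\le n}\lambda_j\varphi_j\otimes\varphi_j$ is positive
semidefinite. Comparing determinants gives
$\Delta(T)\ge(\lambda_1\cdots\lambda_n)^{1/2}\det(\varphi_i(t_j))$. Apply
Proposition \ref{hull} with $\phi_i=\varphi_i$. Then $\Phi$ is a contraction
into Euclidean space, and so
$$N(\eps)\ge\frac{\vol\Phi(\cM)}{\omega_n\eps^n}\ge
\frac{(\lambda_1\cdots\lambda_n)^{1/2}}{n!\,\omega_n\eps^n}=e^{h_n+o(n)},$$
by Lemma \ref{eigav}. Take the maximizing $n$.

\emph{Upper bound.} Choose $m<m'$ with $\bl_m\asymp\eps^2\ell^6$ and
$\bl_{m'}\asymp\eps^2\ell^{-6}$. Then $m\asymp\ell^2$ and
$m'-m=O(\ell\log\ell)$. The $k$th elementary symmetric function of the $\bl_j$
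is at most
$$\bl_k^k\prod_{j\ge1}(1+\bl_j/\bl_k)\le\bl_1\cdots\bl_k\,
\exp\Big(\sum_{j\ge1}e^{-\pi\sqrt2\,|\sqrt j-\sqrt k|}\Big)
\le\bl_1\cdots\bl_k\,e^{C\sqrt k}.$$
By (\ref{sym}) and Lemma \ref{eigup}, we therefore have, uniformly in $k\le m$,
\begin{equation}\label{ak}
a_k\le e^{o(m)}b_k\le e^{o(m)}b_m(m/\bl_m)^{(m-k)/2}.
\end{equation}

Let $\eta=\eps^4$ and $\chi(z)=z/((z+\eta)(1+\eta z))$. On $[0,1]$ we have
$0\le\chi\le1$ and $\|1-\chi\|_2\le2\eps^2$. Every $f\in\cM$ is analytic and
bounded by $1$ in the right half-plane. There, with $y=\operatorname{Im}z$,
$$\Big|\frac{\chi(z)f(z)}{\sqrt{2z}}\Big|^2\le
\frac1{2\sqrt{\eta^2+y^2}\,(1+\eta^2y^2)}.$$
By the Paley--Wiener theorem, $\chi f=\cL\psi$ with $\|\psi\|^2\le C\ell$. Thus
$$\chi f=\sum_j\xi_j\sqrt{\lambda_j}\,\varphi_j,\qquad\sum_j\xi_j^2\le C\ell.$$
Let $E$ be the span of $\varphi_1,\dots,\varphi_m$, and let $r_f$ be the
orthogonal projection of $\chi f$ on $E$. The difference $f-r_f$ has three
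parts.

The first part, $(1-\chi)f$, lies in $[0,1-\chi]$. The second is the sum over
$j>m'$. It is bounded in absolute value by
$(C\ell\sum_{j>m'}\lambda_j\varphi_j^2)^{1/2}$, which has norm
$O(\eps\ell^{-2})$. The third is the sum over $m<j\le m'$, whose coefficients
are $O(\eps\ell^4)$. Round them to multiples of $\eps\ell^{-4}$. There are
$e^{O(\ell\log^2\ell)}$ possible outcomes, and the error is at most
$\eps\ell^{-4}\sum_{m<j\le m'}|\varphi_j|$. So for small $\eps$, the functions
$f-r_f$ are covered by $e^{o(\ell^2)}$ brackets of size at most $\eps/\ell$.

The set $G_0=\{r_f:f\in\cM\}$ is convex. Elements of $\eps\BB_E$ are bounded
by $\eps(\sum_{j\le m}\varphi_j^2)^{1/2}$, which has norm $\eps\sqrt m$. Hence
Lemma \ref{volumes}(ii) applies to $G=G_0+\eps\BB_E$ with
$\delta=3\eps\sqrt m$. In the orthonormal basis, $\delta_E=\sqrt{m!}$. Using
(\ref{ak}) and $\delta\sqrt{m/\bl_m}=O(1/\ell)$, we get
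$$\sqrt{m!}\,\vol(G)\le e^{o(\ell^2)}b_m\big(1+\delta\sqrt{m/\bl_m}\big)^m
=e^{o(\ell^2)}b_m.$$

By the theorem of Rogers and Zong \cite{RZ}, a bounded convex set
$G_0\subset\R^m$, $m\ge3$, can be covered by at most
$$(m\log m+m\log\log m+5m)\,\frac{\vol(G_0+\eps\BB_E)}{\omega_m\eps^m}$$
balls of radius $\eps$. Adding the midpoints of the brackets for $f-r_f$ to
the centres, we conclude that
$$\log N(\eps+\eps/\ell)\le h_m+o(\ell^2)\le\max_nh_n+o(\ell^2).$$
Replacing $\eps+\eps/\ell$ by $\eps$ changes $\ell$ by $o(1)$, and so changes
the right side by $o(\ell^2)$. This completes the proof.
\end{proof}

\end{document}
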